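# The linear criterion is exact in inhomogeneous BCS theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the BCS functional on any domain, in any electric potential, with a pair attraction whose Fourier transform is nonnegative. We prove that at every positive temperature the normal state is the global minimizer if and only if it is linearly stable. For bounded and periodic samples, under mild further assumptions, the superconducting state is unique up to a phase and the transition is continuous. We also obtain a single critical temperature in weak potentials, and on half-spaces at weak coupling. The method is Perron–Frobenius theory in the cone of positive operators.

## 1. Introduction

The BCS functional with one-body Hamiltonian $h$ and pair attraction $V$ is
$$\operatorname{Tr}h\gamma-TS(\Gamma)-\iint V(x-y)|\alpha(x,y)|^2\,dx\,dy .$$
The system is superconducting when the normal state $\Gamma_0$ is not a minimizer. In practice one tests only the Hessian at $\Gamma_0$. The infimum $T_l$ of the temperatures at which the Hessian is nonnegative is then called the critical temperature. This *linear criterion* could miss a first-order transition.

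**Known results.**

- For translation-invariant states the criterion is exact [HHSS].
- Boundaries and corners can raise $T_l$ [HRS, RS1, RS2]. Roos and Seiringer [RS2] leave open whether $T_l$ is then the critical temperature of the nonlinear functional.
- The best result on this question is due to Roos [R]. She bounds all superconducting temperatures by a second temperature $T_u\ge T_l$, and shows $T_u/T_l\to1$ on half-spaces at weak coupling.
- Lemm and Roos [LR] prove that the criterion can fail under spin imbalance. They name the second-order nature of the transition in the presence of a boundary as a key open issue.
- In weak external fields, Frank, Hainzl, Seiringer and Solovej [FHSS2] define an upper and a lower critical temperature. They prove that these agree asymptotically and leave their equality open.
- For translation-invariant $h$ and $\hat V\ge0$, the minimizer is unique up to a phase [HS, HL, DGHL, CWZ]. For related results on the Hubbard model, with the Hartree term, see [BLS].

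**New results.** For $\hat V\ge0$, Theorem 1 shows that the criterion is exact in every geometry, at every temperature and coupling. Theorem 2 gives uniqueness and a continuous transition. Theorem 3 gives a single critical temperature in the weak-coupling half-space setting of [R] and the non-magnetic setting of [FHSS2]. Section 8 shows that $V\ge0$ cannot replace $\hat V\ge0$, and that for general $h$ there need not be a single critical temperature.

We do not treat magnetic fields, or Roos's question about translation-invariant systems with sign-changing $\hat V$.

**Method.** Chen, Wu and Zhang [CWZ] use that $\hat V\ge0$ preserves positive functions of momentum. A positive solution of the gap equation is then a Perron–Frobenius ground state, which yields uniqueness and, through the relative entropy, global minimality. Without translation invariance that cone is no longer preserved. We replace it by the cone of positive *operators*, on which $\hat V\ge0$ makes the interaction completely positive.

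This cone is familiar from Lieb's spin-reflection positivity [L] and Gross's noncommutative Perron–Frobenius theory [G]. The new steps are an entropy inequality (Proposition 7) and a uniqueness argument that does not need the gap map to be monotone (Lemma 9).

## 2. Setting and results

### Samples

Let $\Omega$ be an open subset of $\mathbb R^d$ or a subset of $\mathbb Z^d$. Let $h$ be self-adjoint on $L^2(\Omega)$, bounded below and real. It includes the chemical potential. Always $T>0$.

Fix a closed group $\mathbb G$ of translations preserving $\Omega$ and $h$. States and gap operators are $\mathbb G$-invariant. The choice $\mathbb G=\{0\}$ describes finite samples and local perturbations of infinite ones. A lattice $\mathbb G$ gives the free energy per cell.

By Bloch–Floquet decomposition, an invariant operator is a family $X_\theta$ of operators on a separable Hilbert space, the *fibre*. Put $\tau(X)=\int\operatorname{Tr}X_\theta\,d\theta$. Let $\mathfrak S$ be the Hilbert space with inner product $\langle X,Y\rangle=\tau(X^*Y)$ and norm $\|\cdot\|_2$. In terms of kernels, $\mathfrak S=L^2((\Omega\times\Omega)/\mathbb G)$. We use the same notation for $2\times2$ block matrices. The cone of positive operators is self-dual.

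A function $f(p,q)$ acts on $\mathfrak S$ as $f(h_x,h_y)$. Let $\mathfrak X$ be the form domain of $1+|p|+|q|$. With $u=p/2T$ and $v=q/2T$, define
$$K_T=\frac{2(p+q)}{\tanh u+\tanh v},\qquad k_T(p)=\frac{2p}{\tanh u},\qquad K^s_T=\frac{k_T(p)+k_T(q)}2,$$
and $L_T=1/K_T$, $L_T^s=1/K_T^s$. We often drop the index $T$. Since $k$ increases with $|p|$,
$$K-K^s=\frac{(k(p)-k(q))(\tanh u-\tanh v)}{2(\tanh u+\tanh v)}\ge0 .\tag{1}$$
Equality holds only for $p=q$; for $p=-q$ use $K=4T\cosh^2u$. Also $K^s\ge4T$. On the spectrum of $h$, both $K$ and $K^s$ are comparable to $1+|p|+|q|$, locally uniformly in $T$.

### The interaction

Let $\Phi$ multiply kernels by $2V(x-y)$, and let $U_\xi=e^{i\xi\cdot x}$. We assume throughout:

**(V)** $2V$ is the Fourier transform of an even positive tempered measure $\rho$. As $\varepsilon\downarrow0$, the bounded maps
$$\Phi_\varepsilon X=\int U_\xi XU_\xi^*\,e^{-\varepsilon\xi^2}d\rho(\xi)$$
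converge to $\Phi$ as forms on $\mathfrak X$. For every $\eta>0$ there is $C_\eta$ with $|\langle X,\Phi X\rangle|\le\eta\|X\|_{\mathfrak X}^2+C_\eta\|X\|_2^2$.

For example, let $h=-\nabla^2+W-\mu$ with $W$ bounded and Dirichlet or Neumann conditions. The domain may be $\mathbb R^d$, a half-space, a quadrant, a slab or a bounded Lipschitz domain. By Sobolev's inequality, (V) then holds for even $V\in L^{p_d}+L^\infty$ with $\hat V\ge0$, where $p_1=1$, $1<p_2<\infty$ and $p_3=3/2$. It also holds for $V=\lambda\delta$, $\lambda>0$, in one dimension, and for on-site attraction on a lattice.

For positive operators, or positive block matrices, with entries in $\mathfrak X$, assumption (V) gives
$$\langle\mathbf b,\Phi\mathbf a\rangle\ge\langle\mathbf b,\Phi_\varepsilon\mathbf a\rangle\ge0.\tag{2}$$

### The functional

A *state* is an operator $0\le\Gamma\le1$ on $L^2(\Omega)\oplus L^2(\Omega)$. Its pairing is $\alpha=\Gamma_{12}$. It is a *singlet* state if $\alpha$ equals its transpose $\alpha^t$ and $\Gamma_{22}=1-\overline{\Gamma_{11}}$. For $\Delta\in\mathfrak S$ put
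$$H_\Delta=\begin{pmatrix}h&-\Delta\\-\Delta^*&-h\end{pmatrix},\qquad\Gamma_\Delta=(1+e^{H_\Delta/T})^{-1},\qquad\alpha(\Delta)=(\Gamma_\Delta)_{12}.$$
If $\Delta=\Delta^t$, then $\Gamma_\Delta$ is a singlet state.

For matrices let
$$\mathcal H(\Gamma,\Gamma')=\operatorname{Tr}\big[\Gamma(\ln\Gamma-\ln\Gamma')+(1-\Gamma)(\ln(1-\Gamma)-\ln(1-\Gamma'))\big].$$
This quantity decreases under compression to a subspace [LS]. Choose finite-rank projections $\Pi_n\uparrow1$ on the fibre, and let $\Gamma^{(n)}$ be the compression by $\Pi_n\oplus\Pi_n$. Following [LS], define
$$\mathcal H(\Gamma)=\int\lim_n\mathcal H\big(\Gamma_\theta^{(n)},\Gamma_{0,\theta}^{(n)}\big)\,d\theta .$$
Twice the BCS free energy relative to the normal state is (see [R, §1.1])
$$\mathcal F_T(\Gamma)=T\mathcal H(\Gamma)-\langle\alpha,\Phi\alpha\rangle .$$
We set $\mathcal F_T=\infty$ if $\mathcal H(\Gamma)=\infty$. Otherwise $\alpha\in\mathfrak X$, by (4) below. The Hessian is $K_T-\Phi$.

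### Results

**Theorem 1.** For each $T>0$ the following are equivalent.

1. $\mathcal F_T(\Gamma)>0$ for every state $\Gamma\ne\Gamma_0$.
2. $\Gamma_0$ minimizes $\mathcal F_T$ among singlet states.
3. $K_T-\Phi\ge0$ on symmetric kernels.
4. $K_T-\Phi\ge0$ on $\mathfrak X$.

The next theorem uses three further conditions.

**(C)** The form $\langle\alpha,\Phi\alpha\rangle$ is weakly sequentially continuous on $\mathfrak X$.

**(R)** $\Phi$ maps $\mathfrak X$ boundedly into $\mathfrak S$.

**(I)** $0\in\operatorname{supp}\rho$, and only scalars commute with $h$ and with all $U_\xi$, $\xi\in\operatorname{supp}\rho$.

In the examples above, (C) follows from Rellich's theorem if $\Omega/\mathbb G$ is bounded and $V\in L^{p_d}$ or $V=\lambda\delta$. Condition (R) holds for bounded $V$, and for $|V|\le C(1+|x|^{-1})$ when $d=3$. Condition (I) holds if $\Omega$ is connected, $V\in L^1$ and $\int V>0$: the $U_\xi$ then generate $L^\infty(\Omega)$, and $e^{-h}$ has a positive kernel. All three hold for on-site attraction on any finite connected hopping graph, with any potential.

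**Theorem 2.**

(a) Assume (C). Then $\mathcal F_T$ has a minimizer. If $T_n\to T$ and $\Gamma_0$ is the minimizer at $T$, then the pairings of any minimizers at $T_n$ tend to $0$ in $\mathfrak X$.

(b) Assume (R) and (I). The gap equation $\alpha=\alpha(\Phi\alpha)$ has at most one nonzero solution $\alpha_*\in\mathfrak X$ with $\alpha_*\ge0$. Every minimizer other than $\Gamma_0$ equals $\Gamma_\Delta$ with $\Delta=e^{i\varphi}\Phi\alpha_*$ for some $\varphi\in\mathbb R$.

(c) Assume all three, and put $\alpha_*=0$ where $\Gamma_0$ is the minimizer. Then $T\mapsto\alpha_*(T)\in\mathfrak S$ is continuous on $(0,\infty)$.

By uniqueness, $\alpha_*$ is real and symmetric, so the minimizers are singlet states. It is also invariant under every translation preserving $\Omega$ and $h$.

**Theorem 3.** Let $d\le3$, and let $V\in L^{p_d}$ be even with $V\ge0$ and $\hat V\ge0$. In each of the following cases, $\Gamma_0$ is the unique minimizer for $T\ge T_l$ and is not a minimizer for $T<T_l$.

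(a) $\Omega=\mathbb R^d$, $\mathbb G$ is a lattice, and $h=-\nabla^2-\mu+W$. Here $V$ is radial, the critical temperature for $W=0$ is positive, and $\|W\|_\infty$ is below a constant depending only on $V$ and $\mu$.

(b) $\Omega$ is a Dirichlet or Neumann half-space, $\mathbb G=\{0\}$, and $h=-\nabla^2-\mu$ with $\mu>0$. The interaction is $\lambda V$, with $0\neq V\in L^1$ and $\lambda>0$ sufficiently small. If $d=1$, assume also $x^2V\in L^1$ and $\hat V(2\sqrt\mu)>0$.

The constant in (a) does not depend on the period. After rescaling, (a) therefore shows that the two critical temperatures of [FHSS2] are equal for these interactions, when the vector potential vanishes and their scale ratio is small.

## 3. The Gibbs principle

For matrices with $\Gamma'=(1+e^{H/T})^{-1}$, Klein's inequality gives [FHSS1, Lemma 1]
$$T\mathcal H(\Gamma,\Gamma')\ge\operatorname{Tr}\Big[(\Gamma-\Gamma')\frac H{\tanh(H/2T)}(\Gamma-\Gamma')\Big]\ge2T\|\Gamma-\Gamma'\|_2^2.\tag{3}$$
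Apply this to $\Gamma^{(n)}$ and $\Gamma_0^{(n)}$. Truncate the middle factor at a finite height, so that it is a continuous function of $\Gamma_0^{(n)}$ on $[0,1]$. Fatou's lemma and removal of the truncation give
$$T\mathcal H(\Gamma)\ge\langle\alpha,K^s\alpha\rangle\ge c\|\alpha\|_{\mathfrak X}^2,\qquad\mathcal H(\Gamma)\ge2\|\Gamma-\Gamma_0\|_2^2.\tag{4}$$

Sums over $\omega$ run over $\pi T(2\mathbb Z+1)$. Write
$$G=G_\omega=(h-i\omega)^{-1},\qquad R_\Delta=(H_\Delta-i\omega)^{-1},\qquad\mathbf D=H_0-H_\Delta .$$
The partial fraction expansion of $\tanh$ gives the absolutely convergent series
$$\Gamma_\Delta-\Gamma_0=-T\sum_\omega R_\Delta\mathbf DR_0,\qquad L\Delta=T\sum_\omega G\Delta G^*.\tag{5}$$
Define
$$P(\Delta)=T\sum_\omega\int\ln\big|\det(1+G^*\Delta^*G\Delta)\big|\,d\theta .$$
In each fibre, $\big|\ln|\det|\big|\le\|\Delta\|_2^2/\omega^2$. For matrices this holds because the determinant equals $\det(H_\Delta-i\omega)/\det(H_0-i\omega)$, whose logarithmic derivative along $t\Delta$ is $-t\operatorname{Tr}R_{t\Delta}\mathbf DR_0\mathbf D$. The general case follows by the approximation in the next proof.

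**Lemma 4.** If $\Delta\in\mathfrak S$ and $\mathcal H(\Gamma)<\infty$, then
$$T\mathcal H(\Gamma)-2\operatorname{Re}\langle\Delta,\alpha\rangle+P(\Delta)\ge2T\|\Gamma-\Gamma_\Delta\|_2^2.\tag{6}$$
Moreover $\mathcal H(\Gamma_\Delta)<\infty$, and the left side vanishes for $\Gamma=\Gamma_\Delta$.

*Proof.* It suffices to work in one fibre and then integrate. Define $h_n$ on $\operatorname{ran}\Pi_n$ by
$$(1+e^{h_n/T})^{-1}=\Pi_n(1+e^{h/T})^{-1}\Pi_n .$$
Then $(h_n-i\omega)^{-1}\Pi_n$ is a fixed continuous function of the right side. It therefore converges strongly to $G$, and so do the adjoints.

Put $\Delta_n=\Pi_n\Delta\Pi_n$. Let $\Gamma_n$ and $P_n$ be $\Gamma_\Delta$ and $P(\Delta)$ built from $h_n$ and $\Delta_n$. Since $\Delta_n\to\Delta$ in Hilbert–Schmidt norm, the resolvents converge strongly and the determinants converge. By dominated convergence, $P_n\to P(\Delta)$, and $\Gamma_n-\Gamma_0^{(n)}\to\Gamma_\Delta-\Gamma_0$ in Hilbert–Schmidt norm.

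For matrices, the product formula for $\cosh$ gives
$$P(\Delta)=T\operatorname{Tr}\big[\ln\cosh(H_\Delta/2T)-\ln\cosh(H_0/2T)\big].$$
Hence
$$T\mathcal H(\Gamma^{(n)},\Gamma_0^{(n)})-2\operatorname{Re}\langle\Delta_n,\alpha\rangle+P_n=T\mathcal H(\Gamma^{(n)},\Gamma_n).$$
Now (3) and $n\to\infty$ give (6). The same identity for $\Gamma_n$, with monotonicity under compression, gives for $j\le n$
$$T\mathcal H(\Gamma_n^{(j)},\Gamma_0^{(j)})\le2\operatorname{Re}\langle\Delta_n,(\Gamma_n)_{12}\rangle-P_n .$$
Let $n\to\infty$ and then $j\to\infty$. Together with (6), this proves the last claim. ∎

By dominated convergence, $P(\Delta)$ and $\alpha(\Delta)$ are continuous in $T$, and
$$t^{-1}\alpha(t\Delta)\to L\Delta\ \text{ in }\mathfrak S,\qquad t^{-2}P(t\Delta)\to\langle\Delta,L\Delta\rangle\qquad(t\to0).\tag{7}$$

As in [LR], we minimize first at fixed pairing:
$$I(\alpha)=\inf\{T\mathcal H(\Gamma):\Gamma_{12}=\alpha\}.$$
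The function $\mathcal H$ is convex and lower semicontinuous in $\Gamma-\Gamma_0$, and its sublevel sets are bounded by (4). So the infimum is attained when finite, and $I$ is convex and weakly lower semicontinuous. Lemma 4 says that $P$ is the Legendre transform of $I$. Thus $P$ is convex and, being locally bounded, continuous. By the Fenchel–Moreau theorem,
$$I(\alpha)=\sup_\Delta\big[2\operatorname{Re}\langle\Delta,\alpha\rangle-P(\Delta)\big].\tag{8}$$
Replacing $\omega$ by $-\omega$ shows $P(\Delta^*)=P(\Delta)$. For Hermitian $\alpha$, convexity therefore lets us restrict (8) to Hermitian $\Delta$.

## 4. The entropy inequality

Write
$$Z\prec(A,B)\quad\text{if}\quad\begin{pmatrix}A&Z\\Z^*&B\end{pmatrix}\ge0 .$$
This is equivalent to $-Z\prec(A,B)$. Pairing the two matrices gives $2\|Z\|_2^2\le\|A\|_2^2+\|B\|_2^2$. Taking the rows of the square root of the matrix gives a factorization
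$$A=XX^*,\qquad B=YY^*,\qquad Z=XY^* .$$

**Lemma 5.** Let $\Delta\prec(A,B)$ in $\mathfrak S$, with any such factorization. Then
$$P(\Delta)\le\tfrac12P(A)+\tfrac12P(B),\qquad P(A)\le\langle A,LA\rangle .$$
Equality in the first inequality forces $X^*G_\omega X=Y^*G_\omega Y$ for all $\omega$.

*Proof.* In each fibre, $Q_1=X^*GX$ and $Q_2=Y^*GY$ are Hilbert–Schmidt, and
$$\det(1+G^*\Delta^*G\Delta)=\det(1+Q_2^*Q_1)=\sum_{j\ge0}\operatorname{Tr}\big[(\wedge^jQ_2)^*\wedge^jQ_1\big].$$
By Cauchy–Schwarz, the squared modulus is at most $\det(1+Q_1^*Q_1)\det(1+Q_2^*Q_2)$. This gives the first inequality. Both $j=0$ components equal $1$, so equality forces $Q_1=Q_2$. Finally,
$$\langle A,LA\rangle-P(A)=T\sum_\omega\tau\big[Q_1^*Q_1-\ln(1+Q_1^*Q_1)\big]\ge0.\tag{9}$$
∎

**Lemma 6.** Let $J$ be a continuous convex function on the Hermitian part of $\mathfrak S$, and put $J^*(a)=\sup_A[2\langle A,a\rangle-J(A)]$. Let $\alpha\in\mathfrak S$, and suppose that
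$$c_J:=\sup_{\Delta\prec(A,B)}\big[2\operatorname{Re}\langle\Delta,\alpha\rangle-\tfrac12J(A)-\tfrac12J(B)\big]<\infty .$$
Then there are $a,b\in\mathfrak S$ with $\alpha\prec(a,b)$ and $\frac12J^*(a)+\frac12J^*(b)\le c_J$.

*Proof.* On Hermitian block matrices $\mathbf A=\begin{pmatrix}A&\Delta\\\Delta^*&B\end{pmatrix}$, define
$$f(\mathbf A)=\tfrac12J(A)+\tfrac12J(B)-2\operatorname{Re}\langle\Delta,\alpha\rangle+c_J .$$
This function is continuous and convex, and it is nonnegative on the positive cone. Use Hahn–Banach to separate the open convex set $\{(\mathbf A,t):t>f(\mathbf A)\}$ from the cone $\{\mathbf A\ge0,\ t\le0\}$. By self-duality, this gives $\mathbf a\ge0$ with $\langle\mathbf a,\mathbf A\rangle\le f(\mathbf A)$ for all Hermitian $\mathbf A$.

Since $f$ is affine in $\Delta$, the off-diagonal entry of $\mathbf a$ is $-\alpha$. Let $a,b$ be its diagonal entries, and take the supremum over $A$ and $B$. ∎

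**Proposition 7.** Let $\Gamma\ne\Gamma_0$ be a state with $\mathcal H(\Gamma)<\infty$.

(i) There are $a,b\in\mathfrak X$ with $\alpha\prec(a,b)$ and $\ I(\alpha)\ge\frac12I(a)+\frac12I(b)$.

(ii) There are $a,b\in\mathfrak X$ with $\alpha\prec(a,b)$ and $\ T\mathcal H(\Gamma)>\frac12\langle a,Ka\rangle+\frac12\langle b,Kb\rangle$.

Part (ii) contains the true Hessian $K$, where the known bound (4) has only $K^s$. The price is that $\alpha$ is replaced by dominating positive operators.

*Proof.* (i) Take $J=P$ in Lemma 6. Then $J^*=I$, and $c_J\le I(\alpha)$ by Lemma 5 and (8). By (4), $a,b\in\mathfrak X$.

(ii) Take $J(A)=\langle A,LA\rangle$, so that $J^*(a)=\langle a,Ka\rangle$. Lemmas 4 and 5 give $c_J\le T\mathcal H(\Gamma)$. It remains to exclude equality.

Suppose equality holds, and take a maximizing sequence $\Delta_n\prec(A_n,B_n)$. The remainders in (6) and (9) must then tend to zero. Along a subsequence, in almost every fibre, we get $\Gamma_{\Delta_n}\to\Gamma$, and $\|Q_1\|,\|Q_2\|\to0$ at $\omega=\pi T$.

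Put $Z=\operatorname{diag}(X_n,Y_n)$, and let $\sigma$ exchange the two components. Then $H_{\Delta_n}=H_0-Z\sigma Z^*$, and
$$Z^*R_0Z=\operatorname{diag}(Q_1,-Q_2^*),\qquad\|R_0Z\|^2=\|Z^*R_0\|^2=\omega^{-1}\|\operatorname{Im}Z^*R_0Z\| .$$
Therefore
$$R_{\Delta_n}-R_0=R_0Z\sigma\,(1-Z^*R_0Z\sigma)^{-1}Z^*R_0\to0$$
in norm. So $\Gamma_{\Delta_n}\to\Gamma_0$ strongly in almost every fibre. This gives $\Gamma=\Gamma_0$, a contradiction. ∎

Domination can only increase the attraction. Indeed, let $\alpha\prec(a,b)$ in $\mathfrak X$, and put $\mathbf a_\pm=\begin{pmatrix}a&\pm\alpha\\\pm\alpha^*&b\end{pmatrix}$. Since $V$ is even, (2) gives
$$\tfrac12\langle a,\Phi a\rangle+\tfrac12\langle b,\Phi b\rangle-\langle\alpha,\Phi\alpha\rangle=\tfrac12\langle\mathbf a_-,\Phi\mathbf a_+\rangle\ge0.\tag{10}$$

## 5. Proof of Theorem 1

**4 ⇒ 1.** By Proposition 7(ii) and (10),
$$\mathcal F_T(\Gamma)>\tfrac12\langle a,(K-\Phi)a\rangle+\tfrac12\langle b,(K-\Phi)b\rangle\ge0 .$$

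**1 ⇒ 2** is trivial.

**2 ⇒ 3.** Let $\Delta=\Delta^t\in\mathfrak S$ and $a=L\Delta$. By Lemma 4 and (7), $t^{-2}T\mathcal H(\Gamma_{t\Delta})\to\langle a,Ka\rangle$. By (4), $t^{-1}\alpha(t\Delta)$ is bounded in $\mathfrak X$, and it tends to $a$ in $\mathfrak S$. The form bound in (V) now gives
$$0\le t^{-2}\mathcal F_T(\Gamma_{t\Delta})\to\langle a,(K-\Phi)a\rangle .$$
Such $a$ are dense in the symmetric part of $\mathfrak X$.

**3 ⇒ 4.** Give $\mathfrak X$ the inner product $(a,b)=\langle a,Kb\rangle$. The operator $\mathcal T=L\Phi$ is then bounded and self-adjoint, and it commutes with transposition. It preserves positivity: for $a\ge0$ and $B\ge0$ we have $\langle B,\mathcal Ta\rangle=\langle LB,\Phi a\rangle\ge0$, by (5) and (2).

Let $0\le a\in\mathfrak X$ and put $s=a+a^t\ge a$. For $n\ge1$, (2) gives
$$0\le(a,\mathcal T^na)=\langle a,\Phi\mathcal T^{n-1}a\rangle\le(s,\mathcal T^ns).$$
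By assumption, the spectral measure of $s$ is supported in $(-\infty,1]$. Its odd moments are nonnegative, so it is supported in $[-1,1]$. Hence the moments of $a$ are bounded, and its spectral measure is also supported in $[-1,1]$.

Positive elements span a dense subspace of $\mathfrak X$, as one sees by cutting off $h$ on both sides. So $\mathcal T\le1$. ∎

## 6. Proof of Theorem 2

### Positive solutions

Assume (R) and (I). For Hermitian $\Delta$, block inversion gives
$$R_\Delta=\begin{pmatrix}g_\omega&-F_\omega\\-F_{-\omega}&-g_\omega^*\end{pmatrix},\qquad g_\omega=(h-i\omega+\Delta G^*\Delta)^{-1}=g_{-\omega}^*,\qquad\alpha(\Delta)=T\sum_\omega F_\omega .$$
Here $\|g_\omega\|,\|F_\omega\|\le1/|\omega|$. If $\Delta\ge0$ and $Q=\Delta^{1/2}G\Delta^{1/2}$, then
$$F_\omega=G\Delta^{1/2}(1+Q^*Q)^{-1}\Delta^{1/2}G^*\ge0.\tag{11}$$
For Hermitian $\Delta_1,\Delta_2$ with difference $D=\Delta_1-\Delta_2$, the $(1,2)$ entry of the resolvent identity is
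$$F_1-F_2=g_1Dg_2^*-F_1DF_2,\tag{12}$$
where we suppress $\omega$. Replacing $\Delta$ by $-\Delta$ fixes $g$ and changes the sign of $F$. Taking $\Delta_2=-\Delta_1$ in (12) thus gives the Ward identity
$$F=g\Delta g^*+F\Delta F.\tag{13}$$

A *positive solution* is a nonzero $\alpha\in\mathfrak X$ with $\alpha\ge0$ and $\alpha=\alpha(\Delta)$, where $\Delta=\Phi\alpha$. By (2), $0\le\Phi_\varepsilon\alpha\le\Delta$. Hence $\Phi_\varepsilon\alpha$ is bounded in $\mathfrak S$ and converges weakly to $\Delta$.

**Lemma 8.** For a positive solution, $\alpha$, $\Delta$ and all $F_\omega$ are injective.

*Proof.* Put $N=\ker\alpha$ and $N'=\ker\Delta$. By (11), $G_\omega^*N\subset N'$ for all $\omega$. Since $0\le\Phi_1\alpha\le\Delta$, we have $U_\xi^*N'\subset N$ for $\xi\in\operatorname{supp}\rho$. Taking $\xi=0$ gives $N'\subset N$.

Thus $N$ reduces $h$, and $G_\omega^*N$ is dense in $N$. So $N=N'$, and this space also reduces the $U_\xi$. By (I) it is zero. Now (11) shows that $F_\omega$ is injective. ∎

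**Lemma 9.** There is at most one positive solution.

*Proof.* Let $(\alpha_1,\Delta_1)$ and $(\alpha_2,\Delta_2)$ be two. Define bounded self-adjoint operators on $\mathfrak S$ by
$$M_\pm Y=T\sum_\omega\big(g_1Yg_2^*\pm F_1YF_2\big).$$
By (12), $\alpha_1-\alpha_2=M_-D$.

*Step 1: $0\le M_-\le M_+$.* For $\mathbf Y=\begin{pmatrix}0&Y\\Y&0\end{pmatrix}$, block multiplication gives
$$2\langle Y,M_-Y\rangle=\Big\langle\mathbf Y,\,-T\sum_\omega R_{\Delta_1}\mathbf YR_{\Delta_2}\Big\rangle .$$
The map on the right is a function of left multiplication by $H_{\Delta_1}$ and right multiplication by $H_{\Delta_2}$. That function is
$$\frac{\tanh(p/2T)-\tanh(q/2T)}{2(p-q)}\ge0 ,$$
so $M_-\ge0$. By Lemma 8,
$$\langle Y,(M_+-M_-)Y\rangle=2T\sum_\omega\|F_1^{1/2}YF_2^{1/2}\|_2^2>0\qquad(Y\ne0).\tag{14}$$

*Step 2: $S=M_+^{1/2}\Phi_\varepsilon M_+^{1/2}$ has norm at most $1$.* Let $Y\prec(\Delta_1,\Delta_2)$. Conjugate its block matrix by $\operatorname{diag}(g_1,g_2)$ and by $\operatorname{diag}(F_1,F_2)$, add, and sum over $\omega$. By (13), $M_+Y\prec(\alpha_1,\alpha_2)$. Since $\Phi_\varepsilon\alpha_j\le\Delta_j$, it follows that
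$$\Phi_\varepsilon M_+Y\prec(\Delta_1,\Delta_2).$$
By iteration, $S^nM_+^{1/2}Y=M_+^{1/2}(\Phi_\varepsilon M_+)^nY$ is bounded in $n$. So $M_+^{1/2}Y$ lies in the spectral subspace of $S$ for $[-1,1]$.

These $Y$ include $\Delta_1^{1/2}C\Delta_2^{1/2}$ for every invariant contraction $C$. By Lemma 8 they span a dense subspace. By (14), $M_+^{1/2}$ has dense range. Hence $\|S\|\le1$.

*Step 3.* Steps 1 and 2 give $\|M_+^{1/2}\Phi_\varepsilon M_-^{1/2}\|\le1$. Therefore
$$\|M_+^{1/2}\Phi_\varepsilon(\alpha_1-\alpha_2)\|_2\le\|M_-^{1/2}D\|_2 .$$
As $\varepsilon\to0$, $\Phi_\varepsilon(\alpha_1-\alpha_2)$ converges weakly to $D$. So $\langle D,M_+D\rangle\le\langle D,M_-D\rangle$, and (14) gives $D=0$. ∎

### Proof of (b)

Let $\Gamma$ be a minimizer and $\Delta=\Phi\alpha$. Convexity of $\mathcal H$ and Lemma 4 give
$$0\le\mathcal F_T\big((1-t)\Gamma+t\Gamma_\Delta\big)-\mathcal F_T(\Gamma)\le-2Tt\|\Gamma-\Gamma_\Delta\|_2^2+O(t^2).$$
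Hence
$$\Gamma=\Gamma_\Delta,\qquad\mathcal F_T(\Gamma)=\langle\alpha,\Phi\alpha\rangle-P(\Delta).\tag{15}$$

Suppose $\Gamma\ne\Gamma_0$, so that $\alpha\ne0$. Take $a,b$ from Proposition 7(i); both are nonzero. By (10), both are pairings of minimizers, and equality holds in (10). By (15) and Lemma 9, $a=b=\alpha_*$.

It remains to identify $\alpha$. Equality in (10), together with (2) and continuity in $\xi$, gives $\mathbf a_-U_\xi\mathbf a_+=0$ for all $\xi\in\operatorname{supp}\rho$. At $\xi=0$, the diagonal entries say $\alpha\alpha^*=\alpha^*\alpha=a^2$. As $a$ is injective, $\alpha=Ca$ with a unitary $C$ commuting with $a$. The $(1,2)$ entry then says
$$a\,(U_\xi C-CU_\xi)\,a=0 .$$
So $C$ commutes with these $U_\xi$. Hence $C$ commutes with $\Delta_*=\Phi a$, and $\Delta=C\Delta_*$.

By (15), $P(C\Delta_*)=P(\Delta_*)$. Apply the equality case of Lemma 5 with $X=C\Delta_*^{1/2}$ and $Y=\Delta_*^{1/2}$. Since $\Delta_*$ is injective, $C^*GC=G$. By (I), $C$ is a scalar. ∎

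### Proof of (a) and (c)

Put $\mathcal E_T(\alpha)=I(\alpha)-\langle\alpha,\Phi\alpha\rangle$ and $e(T)=\inf\mathcal E_T\le0$. Under (C), for each $\eta>0$ there is $C_\eta$ with
$$\langle\alpha,\Phi\alpha\rangle\le\eta\|\alpha\|_{\mathfrak X}^2+C_\eta\qquad\text{whenever }\|\alpha\|_{\rm op}\le1 .$$
Otherwise there would be a sequence with $\|\alpha_n\|_{\mathfrak X}\to\infty$ whose normalizations have interaction at least $\eta$. These normalizations tend to zero in operator norm, hence weakly, contradicting (C).

With (4), this shows that $\{\mathcal E_T\le0\}$ is bounded in $\mathfrak X$, locally uniformly in $T$. A minimizer exists by weak lower semicontinuity.

Let $T_n\to T$, let $\Gamma_n$ be minimizers at $T_n$, and pass to a subsequence along which their pairings converge weakly, $\alpha_n\rightharpoonup\alpha$. By (8), continuity of $P$ in $T$, and (C),
$$\mathcal E_T(\alpha)\le\liminf e(T_n)\le0.\tag{16}$$
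If $\Gamma_0$ is the minimizer at $T$, Theorem 1 gives $\alpha=0$. Then $T_n\mathcal H(\Gamma_n)\le\langle\alpha_n,\Phi\alpha_n\rangle\to0$, and (4) proves (a).

For (c), take $\alpha_n=\alpha_*(T_n)$ and $\Delta=\Phi\alpha_*(T)$. Use $\Gamma_\Delta$, formed at temperature $T_n$, as a trial state. Lemma 4, (4) and (C) give $\limsup e(T_n)\le e(T)$. By (16), $e(T_n)\to e(T)$, and $\alpha\ge0$ minimizes $\mathcal E_T$. So $\alpha=\alpha_*(T)$.

By (15), the left side of (6) for $(T_n,\Gamma_n,\Delta)$ tends to zero. Hence $\alpha_n\to\alpha$ in $\mathfrak S$. ∎

## 7. Proof of Theorem 3

By Theorem 1, it suffices to show that the closed set
$$\mathcal N=\{T:K_T\ge\Phi\text{ on symmetric kernels}\}$$
is a half-line. This needs proof because $K_T(p,q)$ need not be monotone in $T$ when $pq<0$.

**Lemma 10.** There are universal constants $\delta_*\in(0,1)$ and $C_0$ such that, for $0<\delta\le\delta_*$ and all real $p,q$,
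$$L_T+4\delta\,T\partial_TL_T\le L^s_{(1+\delta)T}+C_0\delta^2E_T,\qquad E_T=T^{-1}\big(e^{-|p|/4T}+e^{-|q|/4T}\big).$$

*Proof.* Put $\kappa_u=u/\tanh u$ and $s_u=\cosh^{-2}u$. The functions $4TL$, $4TL^s$, $-4T^2\partial_TL$ and $-4T^2\partial_TL^s$ are, in order,
$$\ell=\frac{\tanh u+\tanh v}{u+v},\quad\ell^s=\frac2{\kappa_u+\kappa_v},\quad r=\frac{us_u+vs_v}{u+v},\quad r^s=\frac{2(\kappa_u^2s_u+\kappa_v^2s_v)}{(\kappa_u+\kappa_v)^2}.$$
We claim that for all sufficiently large $C$,
$$r+C(\ell^s-\ell)\ge r^s/4.\tag{17}$$
Recall from (1) that $\ell^s\ge\ell$. By symmetry assume $v\ge|u|$, and consider three regions.

- If $u\ge1$, then $u\le\kappa_u\le2u$, and likewise for $v$. So $r^s\le4r$.
- Let $u\le1$ and $v\to\infty$. Then $\ell^s\ge1/\kappa_v$ and $|r|+r^s=O(1/v)$. For $u\ge-\sqrt v$ we have $\ell/\ell^s\le(1+\tanh1)/2+o(1)$, and for $u<-\sqrt v$ we have $\ell/\ell^s\to0$. When $u<-v/2$, these bounds on $\ell$ and $r$ follow from the mean value theorem. So $\ell^s-\ell\ge c/v$ for large $v$, and (17) holds.
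- The remaining region is compact. On it, $\ell^s-\ell$ vanishes only where $u=v$, and there $r=r^s>0$.

With $\delta=1/4C$, inequality (17) reads
$$L+4\delta T\partial_TL\le L^s+\delta T\partial_TL^s .$$
We have $\partial_TK^s=2(u^2/\sinh^2u+v^2/\sinh^2v)$ and $K^s\ge4T$. Hence $T^3|\partial_T^2L^s|\le C'(e^{-|u|}+e^{-|v|})$. Taylor's formula finishes the proof. ∎

Now $\Phi\ge0$ as a multiplication operator. Write $[f]=\|\Phi^{1/2}f\,\Phi^{1/2}\|$, the norm being taken on symmetric kernels. Then $T\in\mathcal N$ if and only if $[L_T]\le1$. Suppose that on some interval of temperatures
$$[L^s_{(1+\delta)T}]+C_0\delta^2[E_T]\le1.\tag{18}$$
For a symmetric unit vector $\psi$ in the domain of $\Phi^{1/2}$, put $b(T)=\langle\Phi^{1/2}\psi,L_T\Phi^{1/2}\psi\rangle$. By Lemma 10, $T^{1/(4\delta)}(b(T)-1)$ is nonincreasing. So within this interval, membership in $\mathcal N$ persists as $T$ increases.

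Moreover, (18) at $T$ implies $[(1+\delta)T,\infty)\subset\mathcal N$, because $L\le L^s$ and $L^s$ decreases in $T$. It therefore suffices to find $\delta$ and $T_-$ such that (18) holds on $[T_-,2T_-]$ and $\mathcal N$ contains no $T<T_-$.

On $L^2(\mathbb R^d)$, put $h_0=-\nabla^2-\mu$, $\chi_T(p)=\tanh(p/2T)/p$, and
$$B_T=V^{1/2}\chi_T(h_0)V^{1/2},\qquad\beta(T)=\|B_T\| .$$
Since $\hat V\ge0$, the top eigenvalue is attained on even functions. The bulk critical temperature $T_0(\lambda)$ of $\lambda V$ solves $\lambda\beta(T_0)=1$.

**Case (a).** Here $\lambda=1$. The operator $B_{T_0}$ is compact, and $\partial_TB_T$ is negative definite on its top eigenspace. So for small $\delta$, the temperature $T'=(1+\delta/2)T_0$ satisfies $\beta(T')\le1-c\delta$. Put $T_-=T'/(1+\delta)<T_0$.

For each fixed $y$ we have $k_{T'}(h_0)\ge2V(\cdot-y)/\beta(T')$. Also $\|k_{T'}(h)-k_{T'}(h_0)\|\to0$ as $\|W\|_\infty\to0$, because $k_{T'}(p)-2p$ vanishes at $+\infty$. Thus
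$$[L^s_{(1+\delta)T}]\le1-c\delta+o(1)\qquad(T\ge T_-).$$
For $\|W\|_\infty\le1$ and $T\in[T_0/2,2T_0]$, we have $e^{-|h|/4T}\le C(1-\nabla^2)^{-1}$, so $[E_T]$ is uniformly bounded. Choosing first $\delta$ and then $\|W\|_\infty$ small gives (18).

It remains to treat $T\le T_-$. The operator $k_{T_-}(h_0)-2V$ has a ground state of negative energy. Replace its Fourier transform by the modulus and average over rotations; this gives a radial ground state. Hence some real $f\in C_c(\mathbb R)$ makes $\langle f(h_0),(K_{T_-}-\Phi)f(h_0)\rangle$ negative per unit volume when $W=0$.

For any $\phi\in C_c(\mathbb R)$, we have $\phi(h)\to\phi(h_0)$ in norm as $\|W\|_\infty\to0$. By min–max, the ranks per unit volume are uniformly bounded. So the convergence also holds in $\mathfrak S$ per unit volume, with bounded $\mathfrak X$-norms, uniformly in the period. Apply this to $f$ and $k_{T_-}^{1/2}f$. It follows that $\langle f(h),(K_{T_-}-\Phi)f(h)\rangle<0$ for small $W$. Finally, $\langle f(h),K_Tf(h)\rangle=\tau\big((k_Tf^2)(h)\big)$ increases with $T$. So no $T\le T_-$ lies in $\mathcal N$.

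**Case (b).** Here $\Phi=2\lambda V$. Take $T_-=T_0(\lambda)$. No smaller $T$ lies in $\mathcal N$, as one sees by moving a bulk trial function away from the boundary [RS1].

Let $T_u(\lambda)$ be the supremum of the $T$ for which $K_T^s-2\lambda V$ has nonpositive spectral bottom on symmetric half-space kernels. Our hypotheses imply those of Roos's half-space theorem [R, §1.2], which states that
$$T_u(\lambda)/T_0(\lambda)\to1\qquad(\lambda\to0).\tag{19}$$
For fixed $y$, bound the operator norm by the trace and use the method of images. For $T\le1$ this gives
$$[E_T]\le C\lambda\|V\|_1\,T^{-1}\int e^{-|\xi^2-\mu|/4T}d\xi\le C_1\lambda .$$

Write $B_T=\int\chi_T(p)\,\nu(p)\,dp$, where $\nu(p)\ge0$ is the spectral density of $h_0$ between two factors $V^{1/2}$. Since $V\in L^1$ and $\mu>0$, the map $\nu$ is norm continuous at $0$ and $\nu(0)\ne0$. As $T\to0$, with $s>1$ fixed, we get in norm
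$$\frac{B_T}{\ln(1/T)}\to2\nu(0),\qquad B_T-B_{sT}\to2\nu(0)\ln s .$$
The second limit uses $\int(\chi_T-\chi_{sT})\,dp=2\ln s$. Testing with a top eigenvector of $B_{sT}$ gives $\beta(T)-\beta(sT)\ge\|\nu(0)\|\ln s$ for small $T$.

Take $s=1+\delta/2$ and define $\lambda'$ by $T_0(\lambda')=sT_0(\lambda)$. By (19), $T_u(\lambda')<(1+\delta)T_-$ for small $\lambda$. So for $T\ge T_-$,
$$[L^s_{(1+\delta)T}]\le\lambda/\lambda'\le1-\lambda\|\nu(0)\|\ln(1+\delta/2).$$
Fix $\delta$ so small that $C_0C_1\delta^2\le\|\nu(0)\|\ln(1+\delta/2)$. Then (18) holds for all small $\lambda$. ∎

## 8. Two examples

**The condition $V\ge0$ cannot replace $\hat V\ge0$ in Theorem 1.** This example uses the Chandrasekhar–Clogston mechanism; compare [LR]. Take two sites and $h=\operatorname{diag}(1,-1)$. Let $\Phi$ multiply off-diagonal entries by $4.2$ and diagonal entries by $0$. With $u=1/2T$, and using $u^3/3\ge u/4-1/12$,
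$$K_T(1,-1)=\frac{2\cosh^2u}u\ge2\Big(\frac1u+u+\frac{u^3}3\Big)\ge2\Big(\sqrt5-\frac1{12}\Big)>4.2 .$$
So $\Gamma_0$ is linearly stable at every temperature. But consider the singlet state with $\Gamma_{11}=\frac12$ and $\alpha=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}$. As $T\to0$, its free energy tends to $2-2.1<0$.

**Theorem 3 does not extend to all $h$.** Take sites $0,\dots,N$ with on-site attraction, $\Phi X=3.6\operatorname{diag}X$. Let $w=N^{-1/2}\sum_{j\ge1}e_j$, and let $\Pi$ project onto $\operatorname{span}\{e_0,w\}$. Put
$$h=|e_0\rangle\langle w|+|w\rangle\langle e_0|+N(1-\Pi).$$
For diagonal $\Delta$ with $\|\Delta\|_2=1$, we have $\Pi\Delta\Pi=\Delta_{00}|e_0\rangle\langle e_0|+O(N^{-1/2})$. On the other blocks, $L_T=O(1/N)$. So for fixed $T$, as $N\to\infty$,
$$[L_T]\to0.9\,\big(\tanh u+u\cosh^{-2}u\big),\qquad u=1/2T .$$
The limit exceeds $1.06$ at $T=1/2$ and is below $0.91$ at $T=1/10$. By Theorem 1, for large $N$ the system is superconducting at $T=1/2$ and normal at $T=1/10$.
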